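# Diffusion and annihilation of non-abelian anyons: a trichotomy at quantum dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anyons that diffuse on the line and annihilate in pairs form a particle system whose reactions are governed by a non-local quantum state. Nahum and Skinner found the decay of the density for Majorana defects and left other anyons open. We determine it for every value of the quantum dimension $\delta$. For $\delta<2$, which includes the $SU(2)_k$ and Fibonacci anyons, the density is of order $t^{-1/2}$, with an amplitude that diverges with $k$. For $\delta=2$ it is asymptotic to an explicit constant times $t^{-1/4}$. For $\delta>2$ exactly a fraction $\sqrt{1-4/\delta^2}$ of the particles survives.

## 1 Introduction

Nahum and Skinner [NS20] proposed a model for the relaxation of a one-dimensional system with topological defects. The defects perform random walks. When two of them come into contact, the environment measures their fusion channel. If the outcome is the vacuum, both disappear. Otherwise both remain, and the outcome is stored in a quantum state that influences later collisions.

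To define the model for a general anyon, we use the height description of anyon chains [Pa87, FTL07]. Fix one of the following sets of data:

$$
\begin{aligned}
&\text{(A)}\quad \Gamma=\{1,\dots,k+1\},&& d_a=\sin(a\lambda),&&\delta=2\cos\lambda,&&\lambda=\tfrac{\pi}{k+2},\ k\ge1,\\
&\text{(B)}\quad \Gamma=\mathbb Z,&& d_a=q^a,&&\delta=q+q^{-1},&&q\ge1 .
\end{aligned}
$$

Write $b\sim a$ if $a,b\in\Gamma$ and $|a-b|=1$. In both cases $\sum_{b\sim a}d_b=\delta d_a$, and $\delta$ is called the *quantum dimension*.

The bond $x$ joins the sites $x$ and $x+1$ of $\mathbb Z$ and carries a height $h_x\in\Gamma$. We require $\sigma_x:=h_x-h_{x-1}\in\{0,\pm1\}$, and $n_x:=\sigma_x^2$ is the number of particles at site $x$. The height configurations form an orthonormal basis. In case (B) we retain only the increments, so that each site carries a copy of $\mathbb C^3$.

In terms of $|h_{x-1},h_x,h_{x+1}\rangle$, define for $b\sim a$

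$$
R_x|a,b,b\rangle=|a,a,b\rangle,\qquad A_x|a,b,a\rangle=(b-a)\sqrt{\frac{d_b}{\delta d_a}}\;|a,a,a\rangle ,\tag{1.1}
$$

and let both operators vanish on all other basis vectors. Thus $R_x$ moves a particle to the right and $A_x$ annihilates a pair. The projection $P_x:=A_x^*A_x$ is the vacuum channel of the pair, and $Q_x:=n_xn_{x+1}-P_x$ is the other channel.

Each bond has a Poisson clock of rate $2$, whose rings are marked $0$ or $1$ by fair coins. At a ring of bond $x$ we perform the measurement with Kraus operators

$$
(1-n_x)(1-n_{x+1}),\quad A_x,\quad Q_x,\quad\text{and}\quad
\begin{cases}R_x,\ R_x^* &\text{for mark }1,\\ R_x^*R_x,\ R_xR_x^*&\text{for mark }0.\end{cases}\tag{1.2}
$$

So a particle jumps to each empty neighbouring site at rate $1$, and adjacent particles are measured at rate $2$.

We start at infinite temperature with density $\rho_0\in(0,1)$. This is the classical mixture in which $(h_x)$ is the Markov chain that stays at $a$ with probability $1-\rho_0$ and moves to $b\sim a$ with probability $\rho_0d_b/(\delta d_a)$. In case (A) the chain has its stationary law $\nu(a)\propto d_a^2$. In case (B) its increments are i.i.d. Our object is the density $\rho(t):=\langle n_0\rangle_t$.

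Several familiar systems are special cases. Case (A) describes the fundamental anyon of $SU(2)_k$. For $k=1$ this is the classical annihilating random walk, for $k=2$ it is the Majorana model, and for $k=3$ the quantum dimension is that of the Fibonacci anyon. Case (B) with $q=1$ describes spin-$\frac12$ particles that are lost in pairs from the singlet state, as for reactive fermions [FDTR12].

The classical theory is well developed. For annihilating random walks, $\rho(t)\sim(8\pi t)^{-1/2}$ [BG80, Ar81]. For two-species annihilation a conservation law slows the decay to $t^{-1/4}$ [TW83, BL91].

For non-abelian anyons we know of two results, both in the physics literature. In [NS20], a mapping to two classical systems gives $\rho(t)\sim2(8\pi t)^{-1/2}$ for Majorana defects, and other anyons are left for future work. Lin and Zou [LZ21] study Fibonacci anyons with a different rule, under which both outcomes remove particles, and reduce it to classical annihilation and coalescence. They again find the exponent $1/2$ and describe it as superuniversal. Models with coherent hopping have been studied in the reaction-limited regime, see e.g. [PCGL23].

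For general $\delta$ no classical reduction is known. A measurement that fails to annihilate creates superpositions of heights, and the monotonicity and duality of the classical theory are not available. In this work we find the behaviour of $\rho(t)$ for all $\delta$. In particular, the exponent is $1/2$ exactly when $\delta<2$.

## 2 Main results

### 2.1 The case $\delta<2$

**Theorem 2.1.** *In case (A) there are constants $0<c\le C<\infty$, depending on $k$ and $\rho_0$, such that*
$$c\,t^{-1/2}\le\rho(t)\le C\,t^{-1/2},\qquad t\ge1 .$$
*Moreover, $\limsup_{t\to\infty}\sqrt t\,\rho(t)\ge c_0k^{1/3}$ for an absolute constant $c_0>0$.*

**Remark 2.2.**

a) Although the exponent is the same for all $k$, the second assertion shows that the amplitude takes infinitely many values.

b) We do not prove that $\sqrt t\rho(t)$ converges for $k\ge3$, and we do not expect the power $k^{1/3}$ to be optimal.

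### 2.2 The case $\delta\ge2$

**Theorem 2.3.** *If $\delta=2$, then*
$$\rho(t)\sim\sqrt{\frac{8\rho_0}{\pi}}\;(8\pi t)^{-1/4}\qquad\text{as }t\to\infty .$$

**Theorem 2.4.** *If $\delta>2$, then*
$$\lim_{t\to\infty}\rho(t)=\rho_0\sqrt{1-4/\delta^2}.$$

**Remark 2.5.**

a) The constant in Theorem 2.3 is twice that of [TW83] for two-species annihilation with total initial density $\rho_0$. In Theorem 2.4 we do not obtain a rate of convergence.

b) For any unitary self-dual anyon, the vacuum projections of neighbouring particles generate a Temperley–Lieb algebra. At infinite temperature the outcome probabilities are given by its Markov trace, so they depend only on $\delta$. By [Jo83], (A) and (B) exhaust the possible values of $\delta$. The three theorems therefore cover every such anyon when the environment tests only for the vacuum channel. This standard identification is not used in the proofs.

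c) We draw on several known techniques. Conditioning on the motion, so that the internal variables evolve by a product of linear maps indexed by the collisions, was used for coloured Brownian motions by Hammer, Ortgiese and Völlering [HOV18]. Lemma 4.1 is the vanishing of the Jones–Wenzl projection [We87], and Lemma 4.2 uses Pasquier's loop expansion [Pa87]. Section 4.3 is a locality estimate in the spirit of [LR72], with a diffusive cone in place of a linear one.

We construct the process in Section 3. Theorem 2.1 is proved in Section 4, Theorem 2.3 in Section 5 and Theorem 2.4 in Section 6.

## 3 The construction of the process

Call a bond *silent* if it does not ring during $[0,t]$. Almost surely there are infinitely many silent bonds on both sides of the origin. The operators of bond $x$ change only $h_x$, and they commute with those of non-adjacent bonds. Hence, given the marked clocks $\omega$, the evolution between two silent bonds is a finite sequence of measurements on a finite-dimensional space. This defines the set $\eta_t$ of occupied sites and the conditional expectation $\langle\cdot\rangle_t^\omega$ of local observables. The average $\langle\cdot\rangle_t=\mathbb E\langle\cdot\rangle^\omega_t$ is translation invariant.

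Every outcome leaves definite occupation numbers, so we only consider observables that commute with all $n_x$. A ring at $x$ with mark $i$ acts on them by the positive unital contraction $\mathcal E_x^i(O)=\sum_GG^*OG$, where $G$ runs through (1.2). Thus

$$
\frac d{dt}\langle O\rangle_t=\langle\mathcal LO\rangle_t,\qquad \mathcal L=\sum_x(\mathcal E_x^0+\mathcal E_x^1-2).
$$

In particular

$$\rho'(t)=-4\langle P_0\rangle_t ,\tag{3.1}$$

so $\rho$ is non-increasing, and it is positive because $P_0\le n_0$.

For $x<y$, let $P_{x,y}$ be the projection onto the states in which $x$ and $y$ are occupied, the sites between them are empty, and the pair is in the vacuum channel. It is defined like $P_x=P_{x,x+1}$, with the common height of the bonds $x,\dots,y-1$ in place of $h_x$.

Given a time $t$, the *free process* $(\xi_s)_{s\ge0}$ starts from $\eta_t$ and exchanges the contents of $x$ and $x+1$ at every later ring of bond $x$ with mark $1$. It is the stirring construction of the symmetric exclusion process. It has density $\rho(t)$ at all times, and $\eta_{t+s}\subseteq\xi_s$.

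Each free particle is a random walk $X$ generated by the discrete Laplacian $\Delta$. Write $p_\tau$ for its kernel and its semigroup, and $\operatorname{osc}_\tau X$ for its maximum minus its minimum over a time interval of length $\tau$. We use the standard bounds

$$
p_\tau(z)\le \frac{C_0}{\sqrt\tau}e^{-|z|/\sqrt\tau},\qquad \mathbb P(\operatorname{osc}_\tau X\ge z)\le C_0e^{-z/\sqrt\tau},\qquad \tau\ge1.\tag{3.2}
$$

Below, $C$ denotes an absolute constant unless stated otherwise.

## 4 The analysis of the case $\delta<2$

In this section we work in case (A). We first record two algebraic facts. The first gives the upper bound in Section 4.2. The second, combined with the upper bound, gives the lower bound in Section 4.3.

### 4.1 Two properties of the heights

**Lemma 4.1.** *There is $\kappa_k>0$ such that $\sum_{i=1}^kP_{x_i,x_{i+1}}\ge\kappa_k$ on every subspace with fixed occupation numbers in which $x_1<\dots<x_{k+1}$ are consecutive particles.*

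*Proof.* After deleting the empty sites, the sum acts on the span of the nearest-neighbour paths in $\Gamma$ with $k+1$ steps. This space is finite-dimensional and does not depend on the positions. So it suffices to show that the projections have no common kernel.

By (1.1), a vector $\psi$ in the common kernel satisfies, at every position,
$$\sqrt{d_{a+1}}\,\psi(\dots,a,a+1,a,\dots)=\sqrt{d_{a-1}}\,\psi(\dots,a,a-1,a,\dots),$$
where a term that leaves $\Gamma$ is zero. Hence the support of $\psi$ is closed under permutations of the steps. Suppose that it contains a path from $a$ with $u$ upward steps. Then it contains paths visiting $a+u$ and $a-(k+1-u)$. These heights differ by $k+1$, which is impossible in $\Gamma$. ∎

**Lemma 4.2.** *For almost every $\omega$ and all $t,x$, the law of $h_x$ under $\langle\cdot\rangle_t^\omega$ is $\nu$.*

*Proof.* Choose silent bonds $u<x<v$. The initial density matrix of $h_u,\dots,h_v$ is $d_{h_u}d_{h_v}$ times a function of the occupation numbers. Substitute $Q_y=n_yn_{y+1}-A_y^*A_y$ in the products of Kraus operators. Then $\langle 1_{\{h_x=a\}}\rangle^\omega_t$ becomes a linear combination, with coefficients independent of $a$, of terms
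$$\operatorname{Tr}\big(d_{h_u}d_{h_v}\,1_\zeta\, W_1\,1_{\{h_x=a\}}\,W_2\big).$$
Here $1_\zeta$ fixes the occupation numbers, and $W_1,W_2$ are products of operators $R_y,R_y^*,A_y,A_y^*$ and occupation projections.

In such a term, draw the world lines of the particles, with a cap for each $A_y$ and a cup for each $A_y^*$. The trace closes them into disjoint loops on a cylinder. The term is a sum over assignments of heights to the faces, such that neighbouring faces have neighbouring heights and one marked face has height $a$. The faces form a tree, which we root at the face containing bond $u$.

Consider a loop whose parent face has height $b$ and whose child face has height $b'$. Each of its caps and cups contributes $\pm\delta^{-1/2}(d_{b'}/d_b)^{\pm1/2}$, with the positive exponent if the child lies on its inner side. Their number is even, so the product of the signs does not depend on the heights. By counting turns, a contractible loop contributes a constant times $d_{b'}/d_b$, and a non-contractible loop contributes a constant.

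The product of $d_{b'}/d_b$ over the non-contractible loops is $d_{h_v}/d_{h_u}$. So the total weight is a constant times
$$d_{h_u}^2\prod_{\text{loops}}\frac{d_{b'}}{\delta d_b}.$$
Up to normalisation, this is the law of a tree-indexed Markov chain with stationary distribution $\nu$. Thus every term is a constant multiple of $\nu(a)$, and summing over $a$ identifies the total constant as $1$. ∎

### 4.2 The upper bound

Fix $t$ and write $\rho=\rho(t)$. Let $K\ge2$ be a constant, to be chosen depending on $k$, and put $T=(K/\rho)^2$. We will show that a fixed fraction of the particles dies before time $t+2T$. The first period of length $T$ serves to regularise the positions.

Let $\xi$ be the free process started at time $t$, and define
$$
\Lambda(x)=\rho+\frac{C_0}{\sqrt T}\sum_{y\in\eta_t}e^{-|x-y|/\sqrt T},\qquad \ell_x=\frac1{\Lambda(x)} .
$$
Then
$$
\mathbb E\Lambda(x)\le C\rho,\qquad K\ell_x\le\sqrt T,\qquad \Lambda(y)\le e^{|x-y|/\sqrt T}\Lambda(x).\tag{4.1}
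$$
We call a particle $x\in\xi_T$ *regular* if the following hold:

- (R1) $\xi_T$ has a particle in $(x,x+K\ell_x]$;
- (R2) $\xi_T$ has no other particle within distance $\ell_x/K$ of $x$;
- (R3) $\sum_{y\in\xi_T\setminus\{x\}}e^{-|y-x|/\ell_x}\le K$.

**Lemma 4.3.** *The particles of $\xi_T$ that are not regular have density at most $C_1\rho/K$, where $C_1\ge1$ is absolute.*

*Proof.* For the particles violating (R1), the intervals $[x,x+K\ell_x]$ are disjoint. By (4.1), the sum of $\Lambda$ over each of them is at least $K/e$. By stationarity these particles have density at most $e\,\mathbb E\Lambda(0)/K$.

Let $\theta(x)=\mathbb P(x\in\xi_T\mid\eta_t)$. Then $\mathbb E\theta(x)=\rho$, and $\theta\le\Lambda$ by (3.2). The symmetric exclusion process started from a fixed configuration has negative pair correlations [Li85, Prop. VIII.1.7]. Hence
$$\mathbb P(x,y\in\xi_T\mid\eta_t)\le\theta(x)\Lambda(y),\qquad x\ne y.$$
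With (4.1), this bounds the density of violations of (R2) by $2e\rho/K$. For (R3), Markov's inequality gives the bound
$$\frac1K\,\mathbb E\Big[\theta(0)\Lambda(0)\sum_{y\ne0}e^{-|y|/(2\ell_0)}\Big]\le\frac{4\rho}K.\qquad∎$$

Two consecutive particles of $\xi_T$ have a *clean meeting* if, within a further time $T$, a bond joining them rings before any bond joining one of them to a third free particle has rung.

**Lemma 4.4.** *Given the history up to time $t+T$, two consecutive regular particles $x<y$ have a clean meeting with probability at least $c_K>0$.*

*Proof.* Put $\ell=\ell_x$. Then $y-x\le K\ell\le\sqrt T$, so $\ell_y\ge\ell/e$. By (R2) and (R3), the distances $g_z$ of the other particles $z$ from $[x,y]$ satisfy
$$g_z\ge\frac{\ell}{eK},\qquad\sum_ze^{-eg_z/\ell}\le2K .$$
Choose $\varepsilon=\varepsilon(K)\le1$ so small that these two bounds imply $C_0\sum_ze^{-g_z/(2\sqrt\varepsilon\ell)}\le\frac12$. Let $\ell_*=\ell_*(K)\ge\varepsilon^{-1/2}$ be large.

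Suppose that $\ell\ge\ell_*$. Let $J=[x-w,y+w]$ with $w=\lfloor\ell/(2eK)\rfloor$. By (3.2), with probability at least $\frac12$ no third particle enters $J$ within time $\varepsilon\ell^2\le T$. This event depends only on the bonds not contained in $J$.

Now consider the event that a bond joining the pair rings within time $\varepsilon\ell^2$, before either particle has visited an endpoint of $J$. It depends only on the bonds contained in $J$. The two particles are independent walks until they are adjacent, so by Donsker's theorem its probability is bounded below in terms of $K$. The two events are independent, and together they give a clean meeting.

If $\ell<\ell_*$, then $y-x\le K\ell_*$. With probability bounded below in terms of $K$, during one unit of time the bonds $x,\dots,y-1$ ring exactly once, in this order and with mark $1$, while the bonds $x-1$ and $y$ do not ring. This is again a clean meeting. ∎

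**Proposition 4.5.** *There is $C_k<\infty$ such that $\rho(t)\le C_kt^{-1/2}$ for all $t>0$.*

*Proof.* Take $K=4(k+1)C_1$. We claim that there is $c=c(k)>0$ with
$$\rho(t+2T)\le(1-c)\rho(t).\tag{4.2}$$
This is clear if $\rho(t)-\rho(t+T)\ge\rho/(4(k+1))$, so assume the opposite.

Call a set of $k+1$ consecutive particles of $\xi_T$ a *window*. Call it *good* if all its particles are regular and belong to $\eta_{t+T}$. Each particle lies in $k+1$ windows. By Lemma 4.3 and our assumption, good windows have density at least $\rho/2$.

Let $\langle\cdot\rangle'$ be the state at time $t+T$ conditioned on all clocks and outcomes so far, and let $x<y$ be consecutive in a good window. Condition also on the future clocks, and suppose that they produce a clean meeting. Until that meeting, each ring either concerns other particles only or at most moves one particle of the pair. In the first case its Kraus operators commute with the vacuum projection of the pair. In the second case they carry this projection to the one at the new positions. So the pair is annihilated at the meeting with probability $\langle P_{x,y}\rangle'$.

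The future clocks are independent of the past. By Lemma 4.4, the conditional probability that $x$ and $y$ annihilate each other before time $t+2T$ is therefore at least $c_K\langle P_{x,y}\rangle'$. By Lemma 4.1 these bounds sum to at least $c_K\kappa_k$ over a good window. Each pair lies in at most $k$ windows, so annihilated pairs have density at least $c_K\kappa_k\rho/(2k)$. This proves (4.2).

Now put $t_0=0$ and $t_{i+1}=t_i+2K^2\rho(t_i)^{-2}$. By (4.2) the increments grow geometrically, so $t_{i+1}\le C_k^2\rho(t_i)^{-2}$ for some $C_k$. For $t\in[t_i,t_{i+1}]$ we get $\rho(t)\le\rho(t_i)\le C_kt^{-1/2}$. ∎

### 4.3 The lower bound

We show that heights at distance a large multiple of $\sqrt t$ are nearly uncorrelated at time $t$. There must then be particles between them.

An observable is *local in* $[u,v]$ if it acts only on $h_u,\dots,h_v$ and commutes with $h_u$ and $h_v$. A ring at a bond outside $[u,v]$ leaves such an observable unchanged. A ring at a bond strictly between $u$ and $v$ keeps it local in $[u,v]$. A ring at an endpoint moves that endpoint outwards by one.

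Consider the time interval $[s,2s]$ and the free process started at time $s$. Call a ring *active* if a free particle occupies an end of its bond. The other rings find both sites empty and do nothing.

The *cone* of $[u,v]$ is obtained by reading time backwards from $2s$ to $s$, and moving an endpoint outwards by one at each active ring of the bond at that endpoint. Given $r$, let $B$ be the event that at least one of the following happens:

- the cone leaves $[u-r/2,v+r/2]$;
- a free particle started outside $[u-r,v+r]$ visits $[u-r/2-1,v+r/2+1]$.

**Lemma 4.6.** *Let $\mu\ge\alpha\ge1$, $s\ge2000\mu^3$ and $r=\mu^2\sqrt s$. If $\rho(s)\le\alpha/\sqrt s$, then $\mathbb P(B)\le C\alpha/\mu$.*

*Proof.* By (3.2) and a union bound, the second event has probability at most $C\alpha e^{-\mu^2/2}$. By symmetry it remains to control the right endpoint $U$ of the cone.

Put $W=[v,v+r/2+1]$ and $m=\lceil\mu^3\rceil$. Cut $[s,2s]$ into $m$ periods of length $\tau=s/m\ge1000$, and let $w=r/(8m)$. Then $w\ge\sqrt{\tau\mu}/12>2$.

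The expected number of free particles that visit $W$ is at most $C\rho(s)r\le C\alpha\mu^2$. Next, count the pairs of a particle and a period during which it visits $W$ and has oscillation above $w$. By (3.2), their expected number is at most
$$Cm\rho(s)r\,e^{-w/(2\sqrt\tau)}\le C\alpha\mu^5e^{-\sqrt\mu/24}.$$
So outside an event of probability $C\alpha/\mu$, at most $m$ particles visit $W$ and there is no such pair. Assume this from now on.

Charge each step of $U$ taken from a position in $[v,v+r/2]$ to a particle that makes the ring active. This particle is in $W$ at that time. Once charged, it stays at sites $\le U$, because a jump across bond $U$ is an active ring.

Within one period, the particles first charged in previously read periods start at sites at most the initial value of $U$. Together they therefore account for at most $w+1$ steps. In the period in which it is first charged, a particle accounts for at most $w+2$ steps. The total number of steps is at most $2m(w+2)<4mw=r/2$, so $U$ does not pass $v+r/2$. ∎

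**Lemma 4.7.** *Assume the hypotheses of Lemma 4.6. Let $O,\tilde O$ have norm at most $1$ and be local in two deterministic intervals at distance more than $2r+2$. They may depend on $\omega$. Then there are $O',\tilde O'$ of norm at most $1$, depending on $\omega$ and local in these intervals enlarged by $r+1$ on each side, such that*
$$
\mathbb E\big|\langle O\tilde O\rangle^\omega_{2s}-\langle O'\tilde O'\rangle^\omega_s\big|+\mathbb E\big|\langle O\rangle^\omega_{2s}-\langle O'\rangle^\omega_s\big|\le C\alpha/\mu .
$$

*Proof.* Let $O$ be local in $[u,v]$. For each occupation pattern $\zeta$ of the sites in $[u-r,v+r]$, form the cone using only the particles of $\zeta$. If it stays in $[u-r/2,v+r/2]$, let $O_\zeta$ be obtained from $O$ by applying, backwards in time, the maps $\mathcal E_x^i$ of the active rings in the cone. Otherwise let $O_\zeta=0$. Put $O'=\sum_\zeta1_\zeta O_\zeta$, and define $\tilde O'$ in the same way.

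Given $\omega$, the state at time $s$ is a mixture over $\eta_s$. For configurations outside $B$, the observable $O$ evolved back to time $s$ agrees with $O'$. If the corresponding event $\tilde B$ also fails, the two cones are disjoint and the evolved product agrees with $O'\tilde O'$. All operators involved have norm at most $1$. So each difference is at most $2\mathbb P(B\cup\tilde B\mid\omega)$, and Lemma 4.6 applies. ∎

**Proposition 4.8.** *Let $\alpha\ge1$ and suppose that $\rho(s)\le\alpha/\sqrt s$ for all large $s$. Then $\liminf_{t\to\infty}\sqrt t\rho(t)\ge c\,k/\alpha^2$, where $c>0$ is absolute.*

*Proof.* Let $f(a)=\cos(a\lambda)$, so that $\nu(f)=0$ and $\nu(f^2)=\frac14$. Let $\beta\ge1$ be a large absolute constant, and put $L=\lceil30\beta^2\alpha^2\sqrt t\,\rceil$.

Starting from $f(h_0)$ and $f(h_L)$ at time $t$, apply Lemma 4.7 successively with
$$s_i=2^{-i}t,\qquad\mu_i=\beta\alpha2^{i/8},\qquad i=1,2,\dots,$$
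stopping at the first $i$ with $s_i\le\sqrt t$. For large $t$ its hypotheses hold, since $s_i\ge\sqrt t/2$ and $\mu_i^3=O(t^{3/16})$. The errors sum to at most $C/\beta$. The enlargements $\beta^2\alpha^22^{-i/4}\sqrt t+1$ sum to at most $7\beta^2\alpha^2\sqrt t$.

For the remaining time interval, use all rings. Each endpoint then makes a Poisson number of steps with mean at most $2\sqrt t$. If one of them makes more than $3\sqrt t$ steps, which has probability $o(1)$, replace the observables by zero.

We obtain $O$ and $\tilde O$ of norm at most $1$, local within distance $L/3$ of $0$ and of $L$ respectively, such that
$$
\mathbb E\big|\langle f(h_0)f(h_L)\rangle^\omega_t-\langle O\tilde O\rangle_0\big|+\mathbb E\big|\langle O\rangle_0\big|\le C/\beta+o(1).
$$
For the second term we used $\langle f(h_0)\rangle_t^\omega=0$, which holds by Lemma 4.2.

The initial state is a finite, irreducible and aperiodic Markov chain, and it sees only the diagonal matrix elements of $O$ and $\tilde O$. Hence $\langle O\tilde O\rangle_0-\langle O\rangle_0\langle\tilde O\rangle_0\to0$, uniformly in $\omega$. For $\beta$ large enough we conclude that $|\langle f(h_0)f(h_L)\rangle_t|\le\frac18$ for all large $t$. Using Lemma 4.2 again,
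$$
\tfrac14\le\big\langle(f(h_0)-f(h_L))^2\big\rangle_t\le2\lambda\big\langle|h_0-h_L|\big\rangle_t\le2\lambda L\rho(t).
$$
Since $\lambda=\pi/(k+2)$, the claim follows. ∎

*Proof of Theorem 2.1.* By Proposition 4.5, $\alpha_k:=\limsup\sqrt t\rho(t)$ is finite. Proposition 4.8 with $\alpha=\alpha_k+1$ gives the lower bound for large $t$, and hence for all $t\ge1$ because $\rho$ is positive and monotone. It also gives $\alpha_k(\alpha_k+1)^2\ge ck$, which implies $\alpha_k\ge c_0k^{1/3}$. ∎

## 5 The analysis of the case $\delta=2$

In this section $q=1$. Each particle carries a spin $\frac12$, and $P_x$ is the singlet projection. The initial state and the Kraus operators are invariant under global spin rotations, so the state is invariant at all times. We show that the magnetisation is asymptotically Gaussian and that nearby spins align. Together these facts determine the density.

Let $\Pi_x$ exchange the sites $x$ and $x+1$. If both are occupied, then $\Pi_x=Q_x-P_x$, and so $O+\Pi_xO\Pi_x=2(Q_xOQ_x+P_xOP_x)$. Consequently
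$$
\mathcal LO=\sum_x(\Pi_xO\Pi_x-O)+2\sum_x(A_x^*OA_x-P_xOP_x).\tag{5.1}
$$

### 5.1 The magnetisation

For summable real $\phi$, put $M(\phi)=\sum_x\phi(x)\sigma_x$ and
$$e_t(\phi)=\int_0^t\rho(s)\,\|\nabla p_{t-s}\phi\|_2^2\,ds .$$

**Lemma 5.1.** *We have*
$$\big|\langle e^{iM(\phi)}\rangle_t-\langle e^{iM(p_t\phi)}\rangle_0\big|\le Ce_t(\phi),\qquad\big|\langle M(\phi)^2\rangle_t-\rho_0\|p_t\phi\|_2^2\big|\le Ce_t(\phi).$$

*Proof.* Let $F=e^{iM(\phi)}$ and $g=\phi(x+1)-\phi(x)$. Let $F_x$ be $F$ with the factors of the sites $x$ and $x+1$ removed. Then
$$\Pi_xF\Pi_x-F=F\big(e^{-ig(\sigma_{x+1}-\sigma_x)}-1\big),\qquad A_x^*FA_x-P_xFP_x=(1-\cos g)P_xF_x .$$
Expand to first order in $g$. The remainders have expectation at most $Cg^2\rho(s)$ in modulus at time $s$. Summation by parts in (5.1) gives
$$\big|\langle\mathcal LF\rangle_s-i\langle FM(\Delta\phi)\rangle_s\big|\le C\rho(s)\|\nabla\phi\|_2^2 .$$
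Apply this with $p_{t-s}\phi$ in place of $\phi$. It shows that the derivative of $s\mapsto\langle e^{iM(p_{t-s}\phi)}\rangle_s$ is at most $C\rho(s)\|\nabla p_{t-s}\phi\|_2^2$ in modulus, which proves the first bound. For the second, replace $\phi$ by $\theta\phi$, take real parts, divide by $\theta^2$ and let $\theta\to0$. ∎

For an integer $\ell\ge1$, let $I=\{1,\dots,\ell\}$, $\phi=1_I/\ell$ and $\bar\sigma=M(\phi)$. Since $\int_0^\infty\|\nabla p_s\phi\|_2^2\,ds=1/(2\ell)$ and $\|\nabla p_s\phi\|_2^2\le Cs^{-3/2}$, we have
$$
e_t(\phi)\le\frac{\rho(t/2)}{2\ell}+Ct^{-3/2}\int_0^t\rho(s)\,ds.\tag{5.2}
$$

### 5.2 Local alignment of the spins

**Lemma 5.2.** *For all $t\ge0$ and $\ell\ge1$,*
$$\big|\rho(t)-2\langle|\bar\sigma|\rangle_t\big|\le\frac1\ell+C\sqrt{D},\qquad D:=\rho(t)-\rho(t+2\ell^2).$$

*Proof.* Let $S_{x,y}$ be the projection onto states with particles at $x$ and $y$ that form a singlet, whatever lies between them. Put $u_t(r)=\langle S_{0,r}\rangle_t$ for $r\ge1$.

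Under the first sum in (5.1), the distance $r$ performs a reflected random walk on $\{1,2,\dots\}$. Its kernel from $1$ is $p_{2s}(r-1)+p_{2s}(r)$. In the second sum, only the at most four bonds touching $0$ or $r$ contribute, and each contributes at least $-2P_x$. By (3.1) and Duhamel's formula,
$$u_{t+s}(1)\ge\sum_{r\ge1}p_{2s}(r)\,u_t(r)-2\big(\rho(t)-\rho(t+s)\big).$$
Average over $s\in[\ell^2,2\ell^2]$. The left side averages to at most $D/(4\ell^2)$ by (3.1), and $p_{2s}(r)\ge c/\ell$ for $r\le\ell$. Hence
$$\sum_{r\le\ell}u_t(r)\le C\ell D.\tag{5.3}$$

Let $N$ be the number of particles in $I$, and let $j/2$ be their total spin. These operators commute and $j\le N$. Expanding the square of the total spin gives
$$(N-j)^2\le N(N+2)-j(j+2)=4\sum_{x\ne y\in I}S_{x,y}.$$
So (5.3) implies $0\le\langle N-j\rangle_t\le C\ell\sqrt D$.

By rotation invariance, given $j$ the variable $\ell\bar\sigma$ is uniform on $\{-j,-j+2,\dots,j\}$. Therefore $\langle j\rangle_t\le2\ell\langle|\bar\sigma|\rangle_t\le\langle j\rangle_t+1$. Since $\langle N\rangle_t=\ell\rho(t)$, the lemma follows. ∎

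### 5.3 Proof of Theorem 2.3

Fix $\varepsilon\in(0,1]$, let $t$ be large, and take $\ell=\lceil t^{1/3}\rceil$. The interval $[t,(1+\varepsilon)t]$ contains at least $\varepsilon t/(4\ell^2)$ disjoint intervals of length $2\ell^2$. So it contains a time $s$ with
$$\rho(s)-\rho(s+2\ell^2)\le C\varepsilon^{-1}t^{-1/3}\rho(t).\tag{5.4}$$

First take $\varepsilon=1$. Lemma 5.1 and (5.2) give $\langle\bar\sigma^2\rangle_s\le Ct^{-1/2}+Ct^{-1/3}\rho(t/2)$. With Lemma 5.2 and (5.4), this yields
$$\rho(2t)\le\rho(s)\le Ct^{-1/4}+C\sqrt{t^{-1/3}\rho(t/2)} .$$
Inserting $\rho\le1$ gives $\rho(t)=O(t^{-1/6})$. Inserting this in turn gives $\rho(t)=O(t^{-1/4})$.

Now let $\varepsilon$ be arbitrary. By (5.2), $e_s(\phi)=O(t^{-7/12})=o(t^{-1/2})$. Since $\ell=o(\sqrt s)$, the local limit theorem gives
$$\|p_s\phi\|_2^2\sim(8\pi s)^{-1/2},\qquad\|p_s\phi\|_\infty=O(s^{-1/2}).$$
The initial spins are i.i.d., bounded and centred, with variance $\rho_0$. Apply Lemma 5.1 to $\theta s^{1/4}\phi$ for $\theta\in\mathbb R$. It shows that at time $s$ the variable $s^{1/4}\bar\sigma$ converges in law to a centred Gaussian with variance $\rho_0(8\pi)^{-1/2}$, and that its second moments are bounded.

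By (5.4), the error in Lemma 5.2 at time $s$ is $O(t^{-7/24})=o(t^{-1/4})$. Hence
$$\rho(s)\sim2\sqrt{2\rho_0/\pi}\;(8\pi s)^{-1/4}.$$
As $\rho((1+\varepsilon)t)\le\rho(s)\le\rho(t)$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

## 6 The analysis of the case $\delta>2$

In this section $q>1$, and we write
$$\rho_*=\rho_0\,\frac{q-q^{-1}}{\delta}=\rho_0\sqrt{1-4/\delta^2}.$$
A ring at $x$ conserves $\sigma_x+\sigma_{x+1}$. By translation invariance, $\rho(t)\ge\langle\sigma_0\rangle_t=\langle\sigma_0\rangle_0=\rho_*$. For the matching upper bound we compare the number of particles in an interval with its total charge.

### 6.1 The total charge

We use the following standard representation theory, see [Pa88, PS90] and [KS97, Ch. 3]. Let $V_j$ be the unitary irreducible representation of $U_q(\mathfrak{su}_2)$ of dimension $j+1$, and identify $\mathbb C^3=V_0\oplus V_1$. With a suitable convention for the coproduct, the vector $q^{1/2}|{+-}\rangle-q^{-1/2}|{-+}\rangle$ is invariant, and the operators (1.2) are intertwiners.

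For a finite interval $I$, let $j_I$ act as $j$ on the $V_j$-isotypic component of $(\mathbb C^3)^{\otimes I}$. Put $j_\emptyset=0$, $N_I=\sum_{x\in I}n_x$ and $M_I=\sum_{x\in I}\sigma_x$. Then:

- (F1) $j_I$ commutes with all $n_x$, with $M_I$, and with the Kraus operators of every bond that does not join $I$ to its complement. On each copy of $V_j$, the operator $M_I$ has the simple eigenvalues $-j,-j+2,\dots,j$.
- (F2) $0\le j_I\le N_I$, and $j_I=N_I$ on the common kernel of the $P_{x,y}$ with $x,y\in I$.
- (F3) The operators $1+j_{[1,x]}$, $x\ge0$, commute. In a suitable joint eigenbasis they are heights on which $R_x$ and $A_x$, $x\ge1$, act by (1.1) up to signs, for $\Gamma=\{1,2,\dots\}$ and $d_a=q^a-q^{-a}$. The same holds for the operators $1+j_{[x,r]}$, read from right to left.

**Lemma 6.1.** *For all $t\ge0$ and $r\ge1$, we have $\langle j_{[1,r]}\rangle_t\le\rho_*r+2/(q^2-1)$.*

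*Proof.* Put $J_t(r)=\langle j_{[1,r]}\rangle_t$. The initial density matrix on $I=[1,r]$ is $q^{M_I}$ times a function of $N_I$. By (F1), given $j_I$ the variable $(j_I-M_I)/2$ is a truncated geometric variable with ratio $q^{-2}$. Its mean is at most $1/(q^2-1)$. Since $\langle M_I\rangle_0=\rho_*r$, the claim holds at $t=0$.

Let $a,b,c$ be the heights of (F3) on the bonds $r-1,r,r+1$. We claim that
$$(\mathcal E_r^0+\mathcal E_r^1)(b)\le a+c .\tag{6.1}$$
There is equality if at most one of the sites $r,r+1$ is occupied, and also if $c=a\pm2$.

Suppose that both sites are occupied and $c=a$. On the range of $P_r$ the ring sets $b=a$, so there is equality again. The remaining vector, which exists if $a\ge2$, is orthogonal to the range of $P_r$. It therefore has weight $d_{a\mp1}/(\delta d_a)$ on $b=a\pm1$. The mean of $b$ in this vector is
$$a-\frac{d_{a+1}-d_{a-1}}{\delta d_a}\le a .$$
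This proves (6.1).

By (F1), only the bonds $0$ and $r$ contribute to $\mathcal Lj_{[1,r]}$. Using (6.1), its mirror image and translation invariance, we get
$$\partial_tJ_t(r)\le2\Delta J_t(r),\qquad r\ge1.$$
Also $J_t(0)=0$ and $0\le J_t(r)\le r$. Affine functions are stationary for the heat equation, so the maximum principle gives the claim. ∎

### 6.2 Proof of Theorem 2.4

Only the bonds $-1,\dots,r$ contribute to $\mathcal LP_{0,r}$. Of the positive terms, keep only the one in which a particle jumps from $r+1$ to $r$. This gives
$$\mathcal LP_{0,r}\ge P_{0,r+1}-2(r+2)P_{0,r},$$
and therefore
$$\int_0^\infty\langle P_{0,r+1}\rangle_t\,dt\le1+2(r+2)\int_0^\infty\langle P_{0,r}\rangle_t\,dt .$$
For $r=1$ the integral on the right is finite by (3.1). By induction all these integrals are finite.

Fix $I=[1,r]$. By (F2) and finite dimensionality, there is a constant $C_{r,q}$ with
$$N_I-j_I\le C_{r,q}\sum_{x<y\in I}P_{x,y}.$$
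Hence $\liminf_{t\to\infty}\langle N_I-j_I\rangle_t=0$. Since $\rho$ is monotone and $\langle N_I\rangle_t=r\rho(t)$, Lemma 6.1 gives
$$\lim_{t\to\infty}\rho(t)\le\rho_*+\frac2{(q^2-1)\,r}.$$
Letting $r\to\infty$ and recalling that $\rho(t)\ge\rho_*$ completes the proof. ∎
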